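\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{them}{Theorem}
\renewcommand{\thethem}{\Alph{them}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\C}{C}

\title[A short proof of the topological Wiener-Wintner theorem]{Graph joinings and a short proof of the topological Wiener-Wintner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

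\begin{document}

\begin{abstract}
Gutman and Lian proved that the averages of a minimal system weighted by $k$-step nilsequences converge everywhere if and only if the system is CF-Nil($k$), that is, strictly ergodic with isomorphic maximal measurable and maximal topological $k$-step pronilfactors. We give a short proof of this theorem. It rests on an elementary fact: a measurable factor map from a minimal system $X$ to a distal system $Z$ has a continuous version whenever all points of $X\times Z$ are generic. The argument needs no induction on $k$, no group extensions and no dynamical cubespaces. We also obtain short proofs of their two other main results, the \textit{coalescence} of pronilsystems and the \textit{cubespace characterization} of CF-Nil($k$) systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

A strictly ergodic system $(X,\mu,T)$ has two maximal $k$-step pronilfactors. The measurable one, $Z_k(X)$, governs the mean convergence of multiple ergodic averages (\cite{HK05,Z07}). The topological one, $W_k(X)$, is the quotient of $X$ by the regionally proximal relation of order $k$ (\cite{HKM10,SY12}). The second is a factor of the first, and it may be a proper one. Following Gutman and Lian \cite{GL21}, a strictly ergodic system is called \textit{CF-Nil($k$)} if the two are isomorphic as measure preserving systems.

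This property is tied to weighted ergodic averages. Wiener and Wintner \cite{WW41} showed that for a bounded function $f$ on an ergodic system, the averages of $e^{2\pi int}f(T^nx)$ converge for all $t$ once $x$ avoids a single null set. Lesigne \cite{L90} extended this to polynomial phases, and Host and Kra \cite{HK09} to nilsequences. For continuous $f$ one may ask whether the null set is empty. In the case of linear phases, Robinson \cite{R94} proved that it is empty for uniquely ergodic systems whose eigenfunctions are all continuous, and that it may be nonempty for other strictly ergodic systems.

The purpose of this article is to give a short proof of the complete answer, which is the main theorem of \cite{GL21}:

\begin{them}[Gutman and Lian]\label{thm:A}
For a minimal system $(X,T)$ and an integer $k\geq 0$, the following conditions are equivalent:
\begin{itemize}
\item[(I).] $(X,T)$ is CF-Nil($k$).
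\item[(II).] The averages
\begin{equation}\label{eq:WW}
\frac1N\sum_{n=1}^N a(n)f(T^nx)
\end{equation}
converge for all $k$-step nilsequences $a$, all $f\in C(X)$ and all $x\in X$.
\end{itemize}
\end{them}

In \cite{GL21} the direction (I)$\Rightarrow$(II) is quoted from \cite{HK09}. We prove it directly, by a joining argument that appears in \cite[Lemma 6.11]{KMRR25} and is also used in \cite{AJS26}.

The substance of the theorem is (II)$\Rightarrow$(I), and the only earlier proof known to us is the original one. It goes by induction on $k$. It uses the description of $Z_k(X)\to Z_{k-1}(X)$ as an abelian group extension, a topological model for this extension from \cite{GL19}, Theorem \ref{thm:B} below, and both directions of Theorem \ref{thm:C} below.

From that proof we keep one idea, which is to consider the graph joining of the map $X\to Z_k(X)$ and to apply Oxtoby's criterion for unique ergodicity inside $X\times Z_k(X)$. All the tools just listed are replaced by two uses of the distality of $Z_k(X)$. First, distality makes the support of the graph joining minimal, so that under (II) it is uniquely ergodic. Second, distality forces a uniquely ergodic support to be the graph of a continuous map. The second step is a form of the known principle that measurably isomorphic extensions are proximal (cf.\ \cite[Proposition 2.5]{DG16}). Related closed graph arguments appear in \cite[Lemma 2.1]{HKM10} and, for maps between two pronilsystems, in \cite[Section 7]{VJ26}.

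Condition (I) only asks for an abstract isomorphism. To use it one needs the first part of the next theorem.

\begin{them}[Gutman and Lian]\label{thm:B}
Let $(Y,T)$ be a minimal $k$-step pronilsystem with invariant measure $\nu$.
\begin{itemize}
\item[(I).] Every measurable factor map of $(Y,\nu,T)$ to itself is a measurable isomorphism.
\item[(II).] Every topological factor map of $(Y,T)$ to itself is a topological isomorphism.
\end{itemize}
\end{them}

The proof in \cite{GL21} depends on the nilpotency of the Ellis group (\cite{D14}). Ours is a short computation with the Host-Kra seminorm. It adapts the observation of Frantzikinakis and Kra that commuting ergodic transformations have the same seminorms (\cite[Proposition 3.1]{FK05}).

The remaining main result of \cite{GL21} plays no role in our proof of Theorem \ref{thm:A}. We include it because the same graph argument applies to it.

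\begin{them}[Gutman and Lian]\label{thm:C}
For a minimal system $(X,T)$ and an integer $k\geq 0$, the following conditions are equivalent:
\begin{itemize}
\item[(I).] $(X,T)$ is CF-Nil($k$).
\item[(II).] The dynamical cubespace $\C^{k+1}(X)$ is uniquely ergodic under the Host-Kra cube group $\HK^{k+1}$.
\end{itemize}
\end{them}

Here (I)$\Rightarrow$(II), and its proof by reduction to the pronilfactor, go back to Huang, Shao and Ye \cite{HSY17}.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:prelim} states everything that we quote in proving Theorems \ref{thm:A} and \ref{thm:B}. Apart from one textbook fact on distal systems, this is the standard background on nilsystems, $Z_k(X)$ and $W_k(X)$ that is also assumed in \cite{GL21}. No result of \cite{GL21} is used. Section \ref{sec:cont} contains the graph argument and the proof of Theorem \ref{thm:B}. Theorem \ref{thm:A} is proved in Section \ref{sec:WW}, and Theorem \ref{thm:C} in Section \ref{sec:cubes}.

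\section{Preliminaries.}\label{sec:prelim}

\subsection{Dynamical systems.}
A \textbf{topological dynamical system (t.d.s.)} $(X,T)$ is a homeomorphism $T$ of a compact metric space $X$. A \textbf{measure preserving system (m.p.s.)} $(X,\mu,T)$ is an invertible measure preserving map of a standard probability space. We write $T$ for the transformation of every system, including product systems. Functions are real-valued, measures are Borel probability measures, and $\sigma$-algebras are compared modulo null sets.

A \textbf{topological factor map} is a continuous equivariant surjection. A \textbf{measurable factor map} is a measure preserving map that is equivariant almost everywhere. It is an isomorphism exactly when it generates the whole $\sigma$-algebra of its domain. A \textbf{continuous version} of a Borel map between t.d.s.\ is a continuous equivariant map that agrees with it almost everywhere.

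A t.d.s.\ is \textbf{minimal} if all orbits are dense, \textbf{uniquely ergodic} if it has exactly one invariant measure, and \textbf{strictly ergodic} if both hold. It is \textbf{distal} if $\inf_{n\in\Z}\operatorname{dist}(T^nx,T^nx')>0$ whenever $x\neq x'$.

\begin{prop}[{\cite[Theorem 9.11]{F81}}]\label{prop:product}
If $(X,T)$ is minimal and $(Z,T)$ is distal, then every orbit closure in $X\times Z$ is minimal.
\end{prop}

The \textbf{empirical measures} of a point $x$ are $\frac1N\sum_{n=1}^N\delta_{T^nx}$. Their weak$^*$ limit points are invariant. The point is \textbf{generic} if they converge, or equivalently if the averages of every continuous function along its orbit converge. In a uniquely ergodic system all points are generic. We recall the classical converse together with its proof.

\begin{lem}[Oxtoby \cite{O52}]\label{lem:oxtoby}
A minimal t.d.s.\ in which every point is generic is uniquely ergodic.
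\end{lem}

\begin{proof}
For continuous $f$, the invariant function $f^*=\lim_N\frac1N\sum_{n=1}^Nf\circ T^n$ is a pointwise limit of continuous functions. By Baire's theorem it is continuous at some point $x_0$. Every orbit comes arbitrarily close to $x_0$, so $f^*$ is constant. By dominated convergence this constant is the integral of $f$ against any invariant measure.
\end{proof}

\subsection{Pronilsystems and nilsequences.}
A \textbf{$k$-step nilsystem} is a left translation on $G/\Gamma$, where $G$ is a nilpotent Lie group of step at most $k$ and $\Gamma$ is a discrete cocompact subgroup. A \textbf{$k$-step pronilsystem} is an inverse limit of a sequence of such systems. For $k=0$ it is a point. The product of two $k$-step pronilsystems is again one. A \textbf{$k$-step nilsequence} is a sequence $a(n)=g(T^ny)$, where $y$ is a point of a $k$-step pronilsystem $Y$ and $g\in C(Y)$.

\begin{thm}[{\cite[Chapter 11]{HK18}, \cite[Section 2.3]{HKM10}}]\label{thm:nil}
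A $k$-step pronilsystem is distal, and each of its orbit closures is a strictly ergodic $k$-step pronilsystem. In particular all of its points are generic.
\end{thm}

A minimal pronilsystem is always equipped with its unique invariant measure.

\subsection{Host-Kra measures and seminorms.}
Let $(X,\mu,T)$ be an ergodic m.p.s. Put $X^{[d]}=X^{\{0,1\}^d}$ and write $\Av_n=\lim_{N\to\infty}\frac1N\sum_{n=1}^N$. The \textbf{Host-Kra measure} $\mu^{[d]}$ on $X^{[d]}$ is given by
\begin{equation}\label{eq:cubic}
\int\bigotimes_{v\in\{0,1\}^d}f_v\,d\mu^{[d]}
=\Av_{h_d}\cdots\Av_{h_1}\int\prod_{v\in\{0,1\}^d}f_v\circ T^{v\cdot h}\,d\mu
\end{equation}
for $f_v\in L^\infty(\mu)$. This is the inductive definition of \cite[Section 3]{HK05}, with each conditional expectation written as an ergodic average. The measure $\mu^{[d]}$ is invariant under permutations of the $d$ directions (\cite[Proposition 3.7]{HK05}), so the averages in \eqref{eq:cubic} may be taken in any order. For $d\geq1$ the \textbf{Host-Kra seminorm} is defined by
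\[
\nn{f}_d^{2^d}=\int\bigotimes_{v\in\{0,1\}^d}f\,d\mu^{[d]}.
\]
By \eqref{eq:cubic}, composing $f$ with a measurable factor map does not change its seminorm.

\subsection{Maximal pronilfactors and CF-Nil($k$) systems.}
The next two theorems describe the objects that appear in the statement of Theorem \ref{thm:A}. Throughout, $k\geq0$.

\begin{thm}[{\cite[Lemma 4.3 and Theorem 10.1]{HK05}, \cite[Chapters 9 and 16]{HK18}}]\label{thm:Z}
Every ergodic m.p.s.\ $(X,\mu,T)$ has a measurable factor map $\pi_k:X\to Z_k(X)$ to a minimal $k$-step pronilsystem with the following properties, where $\ZZ_k(X)$ denotes the $\sigma$-algebra generated by $\pi_k$.
\begin{enumerate}
\item Every measurable factor map from $X$ to a minimal $k$-step pronilsystem factors through $\pi_k$.
\item For $f\in L^\infty(\mu)$, one has $\E(f|\ZZ_k(X))=0$ if and only if $\nn{f}_{k+1}=0$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{HKM10,SY12}]\label{thm:W}
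Every minimal t.d.s.\ $(X,T)$ has a topological factor map $p_k:X\to W_k(X)$ to a $k$-step pronilsystem through which every other such map factors.
\end{thm}

\begin{defn}[\cite{GL21}]
A t.d.s.\ $(X,T)$ is \textbf{CF-Nil($k$)} if it is strictly ergodic and the m.p.s.\ $Z_k(X)$ and $W_k(X)$ are isomorphic.
\end{defn}

For strictly ergodic $X$, let $\WW_k(X)$ be the $\sigma$-algebra generated by $p_k$. By Theorem \ref{thm:Z}(1), $\WW_k(X)\subset\ZZ_k(X)$.

\begin{lem}\label{lem:easy}
If $(X,T)$ is strictly ergodic and $\pi_k$ has a continuous version, then $(X,T)$ is CF-Nil($k$).
\end{lem}

\begin{proof}
The continuous version is onto because $Z_k(X)$ is minimal, so it factors through $p_k$. Hence $\ZZ_k(X)=\WW_k(X)$, and the two factors are isomorphic.
\end{proof}

\section{Continuity and coalescence.}\label{sec:cont}

\subsection{Continuity of measurable factor maps.}
In this subsection $(X,T)$ is a minimal t.d.s.\ with an ergodic measure $\mu$, $(Z,T)$ is a distal t.d.s., and $\pi:X\to Z$ is a Borel map with $\pi\circ T=T\circ\pi$ almost everywhere. The \textbf{graph joining} $\lambda$ is the image of $\mu$ under $x\mapsto(x,\pi(x))$. It is an ergodic measure on $X\times Z$. Its support $Y$ is closed and invariant.

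\begin{lem}\label{lem:graph}
If $(Y,T)$ is uniquely ergodic, then $\pi$ has a continuous version.
\end{lem}

\begin{proof}
Since $X$ is minimal, $Y$ projects onto $X$. Suppose that $(x,z)$ and $(x,z')$ both lie in $Y$. Let $K$ be the orbit closure of $(x,z,z')$ in $X\times Z\times Z$, and let $\rho$ be an invariant measure on $K$. Both projections $K\to X\times Z$ take values in $Y$, so both send $\rho$ to $\lambda$. Therefore
\[
w=\pi(u)=w'\qquad\text{for $\rho$-a.e. }(u,w,w')\in K.
\]
In particular $K$ contains a point whose last two coordinates agree. Thus $\inf_n\operatorname{dist}(T^nz,T^nz')=0$, and $z=z'$ by distality.

It follows that $Y$ is the graph of a map $X\to Z$. This map is continuous because $Y$ is compact, equivariant because $Y$ is invariant, and equal to $\pi$ almost everywhere because $\lambda(Y)=1$.
\end{proof}

\begin{prop}\label{prop:continuity}
If every point of $X\times Z$ is generic, then $\pi$ has a continuous version.
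\end{prop}

\begin{proof}
Being the support of an ergodic measure, $Y$ is the closure of a single orbit. So it is minimal by Proposition \ref{prop:product}, and hence uniquely ergodic by Lemma \ref{lem:oxtoby}. Now apply Lemma \ref{lem:graph}.
\end{proof}

\subsection{Coalescence.}
Only part (I) of Theorem \ref{thm:B} is needed later.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(I). Let $\Phi$ be a measurable factor map of $(Y,\nu,T)$ to itself, let $\Y$ be the Borel $\sigma$-algebra, and put $d=k+1$.

Fix $1\leq j\leq d$. We claim that $\int\bigotimes_vf_v\,d\nu^{[d]}$ does not change when $f_v$ is replaced by $f_v\circ\Phi$ for all $v$ with $v_j=1$. Indeed, in \eqref{eq:cubic} take the average over $h_j$ first. With the other $h_i$ fixed, the integrand is $A\cdot(B\circ T^{h_j})$, where $A$ collects the factors with $v_j=0$ and $B$ those with $v_j=1$. By ergodicity this average equals $\int A\,d\nu\int B\,d\nu$. The replacement turns $B$ into $B\circ\Phi$, which has the same integral. This proves the claim.

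Applying the claim for $j=1,\dots,d$ in turn, and writing $|v|=\sum_jv_j$, we get for every $f\in L^\infty(\nu)$
\[
\nn{f}_d^{2^d}=\Av_{h_d}\cdots\Av_{h_1}\int f\cdot\prod_{v\neq\vec0}f\circ\Phi^{|v|}\circ T^{v\cdot h}\,d\nu .
\]
The product over $v\neq\vec0$ is $\Phi^{-1}\Y$-measurable. So if $f=g-\E(g|\Phi^{-1}\Y)$ with $g\in L^\infty(\nu)$, then $\nn{f}_{k+1}=0$. Theorem \ref{thm:Z}(1), applied to the identity map, gives $\ZZ_k(Y)=\Y$, and then Theorem \ref{thm:Z}(2) gives $f=0$. Thus $\Phi^{-1}\Y=\Y$ and $\Phi$ is an isomorphism.

(II). A topological factor map $\Phi:Y\to Y$ preserves $\nu$, so by (I) it has a measurable inverse. By Theorem \ref{thm:nil} and Proposition \ref{prop:continuity} this inverse has a continuous version $\Psi$. The identity $\Psi\circ\Phi=\id$ holds almost everywhere, and hence everywhere because $\nu$ has full support. So $\Phi$ is injective.
\end{proof}

\begin{cor}\label{cor:equal}
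If $(X,T)$ is CF-Nil($k$), then $\WW_k(X)=\ZZ_k(X)$. Consequently, for every bounded Borel function $f$ on $X$ there is a bounded Borel function $\tilde f$ on $W_k(X)$ such that
\[
\nn{f-\tilde f\circ p_k}_{k+1}=0 .
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:Z}(1), $p_k=q\circ\pi_k$ for a measurable factor map $q:Z_k(X)\to W_k(X)$. Let $\iota:W_k(X)\to Z_k(X)$ be an isomorphism. By Theorem \ref{thm:B}(I), $\iota\circ q$ is an isomorphism, and hence so is $q$. This gives $\WW_k(X)=\ZZ_k(X)$. Now choose $\tilde f$ with $\tilde f\circ p_k=\E(f|\ZZ_k(X))$ and apply Theorem \ref{thm:Z}(2).
\end{proof}

\section{Everywhere convergence of Wiener-Wintner averages.}\label{sec:WW}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(I)$\Rightarrow$(II). Let $\mu$ be the invariant measure of $X$. Fix $f\in C(X)$, $x\in X$ and a nilsequence $a(n)=g(T^ny)$, where $y$ lies in a $k$-step pronilsystem $Y$ and $g\in C(Y)$. By Theorem \ref{thm:nil} we may take $Y$ minimal. Let $\tilde f$ be as in Corollary \ref{cor:equal}, and put $f'=f-\tilde f\circ p_k$. We claim that
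\begin{equation}\label{eq:orth}
\int f'\otimes g\,d\rho=0\quad\text{for every invariant measure $\rho$ on $X\times Y$.}
\end{equation}
By the ergodic decomposition we may assume that $\rho$ is ergodic. As $X$ and $Y$ are uniquely ergodic, both are measurable factors of $(X\times Y,\rho,T)$. We apply Theorem \ref{thm:Z} to this system. By part (1), $1\otimes g$ is $\ZZ_k(X\times Y)$-measurable. Since $\nn{f'\otimes1}_{k+1}=\nn{f'}_{k+1}=0$, part (2) gives $\E(f'\otimes1|\ZZ_k(X\times Y))=0$. This proves \eqref{eq:orth}.

The point $(p_k(x),y)$ lies in the pronilsystem $W_k(X)\times Y$, so its empirical measures converge to some measure $\sigma$. Let $\rho$ be any limit point of the empirical measures of $(x,y)$. Since $p_k$ is continuous, $(p_k\times\id)_*\rho=\sigma$. Hence by \eqref{eq:orth},
\[
\int f\otimes g\,d\rho=\int(\tilde f\circ p_k)\otimes g\,d\rho=\int\tilde f\otimes g\,d\sigma .
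\]
The right-hand side does not depend on $\rho$, so the averages \eqref{eq:WW} converge to it.

(II)$\Rightarrow$(I). Taking $a\equiv1$ shows that every point of $X$ is generic, so $X$ is strictly ergodic by Lemma \ref{lem:oxtoby}. Let $Z=Z_k(X)$. For $g\in C(Z)$ and $z\in Z$, the sequence $g(T^nz)$ is a $k$-step nilsequence. So for every $f\in C(X)$, the averages of $f\otimes g$ converge at every point of $X\times Z$. Such products span a dense subspace of $C(X\times Z)$, and therefore every point of $X\times Z$ is generic. Since $Z$ is distal, Proposition \ref{prop:continuity} shows that $\pi_k$ has a continuous version. By Lemma \ref{lem:easy}, $(X,T)$ is CF-Nil($k$).
\end{proof}

\section{Unique ergodicity of the cubespace.}\label{sec:cubes}

This section is devoted to Theorem \ref{thm:C}. We first recall the definitions.

\begin{defn}[\cite{HKM10}]
The \textbf{$d$-th dynamical cubespace} of a t.d.s.\ $(X,T)$ is
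\[
\C^d(X)=\overline{\{(T^{v\cdot h}x)_{v\in\{0,1\}^d}:x\in X,\ h\in\Z^d\}}\subset X^{[d]}.
\]
Let $T^{[d]}$ apply $T$ to all coordinates, and let $T_j$ apply $T$ only to the coordinates with $v_j=1$. The \textbf{Host-Kra cube group} $\HK^d$ is generated by the commuting maps $T^{[d]},T_1,\dots,T_d$. It acts on $\C^d(X)$.
\end{defn}

Let $\mu$ be an ergodic measure on $X$. Formula \eqref{eq:cubic} shows that $\mu^{[d]}$ is $\HK^d$-invariant, that all of its marginals equal $\mu$, and that a measurable factor map $\pi$, applied coordinatewise, sends it to $(\pi_*\mu)^{[d]}$. The formula also presents $\mu^{[d]}$ as an iterated weak$^*$ limit of measures on the closed set $\C^d(X)$, so $\mu^{[d]}(\C^d(X))=1$. We quote two further standard facts.

\begin{lem}[{\cite[Lemma 3.9]{HK05}}]\label{lem:CSG}
For $d\geq1$ and $f_v\in L^\infty(\mu)$,
\[
\Big|\int\bigotimes_vf_v\,d\mu^{[d]}\Big|\leq\prod_v\nn{f_v}_d .
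\]
\end{lem}

\begin{prop}\label{prop:nilcubes}
Let $Z$ be a minimal $k$-step pronilsystem.
\begin{enumerate}
\item $(\C^{k+1}(Z),\HK^{k+1})$ is uniquely ergodic.
\item Two points of $\C^{k+1}(Z)$ that agree at all $v\neq\vec0$ are equal.
\end{enumerate}
\end{prop}

Part (1) is proved for nilsystems in \cite[Chapter 12]{HK18} (see also \cite{HK09}), and it passes to inverse limits. Part (2) is the implication (3)$\Rightarrow$(1) of \cite[Theorem 1.2]{HKM10}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
(I)$\Rightarrow$(II). Let $\mu$ be the invariant measure of $X$. By Theorem \ref{thm:A}, $X$ is CF-Nil($i$) for all $i\leq k$. By induction we may therefore assume that $\mu^{[k]}$ is the only $\HK^k$-invariant measure on $\C^k(X)$. For $k=0$ this is just the unique ergodicity of $X$.

Let $m$ be an $\HK^{k+1}$-invariant measure on $\C^{k+1}(X)\subset\C^k(X)\times\C^k(X)$. Its two projections are $\HK^k$-invariant, so both equal $\mu^{[k]}$. Given bounded Borel functions $f_v$, split $\bigotimes_vf_v=F_0\otimes F_1$ accordingly. Since $m$ is invariant under $\id\times T^{[k]}$, the mean ergodic theorem gives
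\begin{align*}
\Big|\int F_0\otimes F_1\,dm\Big|
&\leq\|F_0\|_\infty\lim_{N\to\infty}\Big\|\frac1N\sum_{n=1}^NF_1\circ(T^{[k]})^n\Big\|_{L^2(\mu^{[k]})}\\
&=\|F_0\|_\infty\Big(\int F_1\otimes F_1\,d\mu^{[k+1]}\Big)^{1/2}.
\end{align*}
As $m$ is also invariant under $T^{[k]}\times\id$, the same holds with $F_0$ and $F_1$ exchanged. By Lemma \ref{lem:CSG}, $\int\bigotimes_vf_v\,dm=0$ whenever $\nn{f_v}_{k+1}=0$ for some $v$. Applying Corollary \ref{cor:equal} at one vertex after another, we obtain for arbitrary $f_v$
\[
\int\bigotimes_vf_v\,dm=\int\bigotimes_v\tilde f_v\,d\tilde m,
\]
where $\tilde m$ is the image of $m$ on $\C^{k+1}(W_k(X))$. By Proposition \ref{prop:nilcubes}(1), $\tilde m$ does not depend on $m$. So $m$ is unique.

(II)$\Rightarrow$(I). Put $d=k+1$. Every ergodic measure $\mu$ on $X$ is a marginal of the invariant measure $\mu^{[d]}$ on $\C^d(X)$, so there is only one such $\mu$, and $X$ is strictly ergodic. Let $Z=Z_k(X)$, let $\lambda$ be the graph joining of $\pi_k$, and let $Y\subset X\times Z$ be its support. By Lemmas \ref{lem:graph} and \ref{lem:easy}, it suffices to show that every invariant measure $\lambda'$ on $Y$ equals $\lambda$.

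We first construct an $\HK^d$-invariant measure $m$ on $\C^d(Y)$ with marginal $\lambda'$ at $\vec0$ and marginal $\lambda$ at every other vertex. The measures $\phi\lambda$, with $\phi$ a bounded probability density, form a convex set. Its weak$^*$ closure contains all point masses of $Y$, because $Y$ is the support of $\lambda$. So there are such densities with $\phi_n\lambda\to\lambda'$. The measure
\[
dm_n(y)=\phi_n(y_{\vec0})\,d\lambda^{[d]}(y)
\]
on $\C^d(Y)$ is invariant under $T_1,\dots,T_d$, since these maps fix the coordinate $y_{\vec0}$. Its marginal at $\vec0$ is $\phi_n\lambda$. Its marginal at any $v\neq\vec0$ is $T$-invariant and absolutely continuous with respect to the ergodic measure $\lambda$, so it equals $\lambda$. Let $m'$ be a limit point of $(m_n)$. Then any limit point $m$ of $\frac1N\sum_{n=1}^N(T^{[d]})^n_*m'$ has the required properties.

Write $y_v=(x_v,z_v)$. By (II), the distribution of $(x_v)_v$ under $m$ is $\mu^{[d]}$. Hence $(\pi_k(x_v))_v$ has distribution $((\pi_k)_*\mu)^{[d]}$ and lies in $\C^d(Z)$ almost surely. The point $(z_v)_v$ also lies in $\C^d(Z)$. For $v\neq\vec0$ we have $z_v=\pi_k(x_v)$ almost surely, because the marginal at $v$ is $\lambda$. By Proposition \ref{prop:nilcubes}(2), $z_{\vec0}=\pi_k(x_{\vec0})$ almost surely as well. Since $x_{\vec0}$ has distribution $\mu$, this says that $\lambda'=\lambda$.
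\end{proof}

\end{document}
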